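\documentclass{amsart}
\usepackage{mathrsfs,amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[lemma]{Remark}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\sA{\mathscr A}
\def\sC{\mathscr C}
\def\sD{\mathscr D}
\def\sE{\mathscr E}
\def\sF{\mathscr F}
\def\sP{\mathscr P}
\def\sR{\mathscr R}
\def\sT{\mathscr T}
\def\sU{\mathscr U}
\def\sX{\mathscr X}
\def\e{\mathbf e}
\def\Gal{\mathrm{Gal}}
\def\SL{\mathrm{SL}}
\def\Nm{\operatorname{Nm}}
\def\lcm{\operatorname{lcm}}
\def\tor{\mathrm{tor}}
\def\JS#1#2{\left(\frac{#1}{#2}\right)}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Cuspidal divisor classes on Atkin--Lehner quotients]{Modular units and cuspidal divisor classes on the Atkin--Lehner quotients of $X_0(N)$}
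\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a group of Atkin--Lehner involutions of $X_0(N)$. For every $N$ and every $W$, we compute the index of the classes of $\Q$-rational cuspidal divisors in the group of $\Q$-rational cuspidal classes on $X_0(N)/W$. It is $1$ or $2$ according to an explicit rule, and it first equals $2$ at level $112$. We extend the rule to number fields, under a ramification condition that cannot be dropped. In particular, on $X_0(N)$ and $X_0^*(N)$ the index is $1$ at every level and over every number field. The proofs rest on a description of the characters of generalized eta products. We also show that the analogue of Ogg's conjecture holds for $X_0^+(N)$ outside one explicit family of levels, and fails by an unbounded amount for $X_0^*(N)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a level $N\ge1$. The divisors $Q$ of $N$ with $(Q,N/Q)=1$ form a group $W(N)$ under $Q*Q'=QQ'/(Q,Q')^2$, which acts on $X_0(N)$ by the Atkin--Lehner involutions $w_Q$. This paper studies modular units and cuspidal divisors on the curves $X_W=X_0(N)/W$, where $W$ is a subgroup of $W(N)$. The choices $W=\{1\}$, $\{1,N\}$ and $W(N)$ give $X_0(N)$, $X_0^+(N)$ and $X_0^*(N)$.

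Write $J_W$ for the Jacobian of $X_W$, and $\sC(W)\subset J_W$ for the group of classes of degree $0$ divisors supported on the cusps. It is finite by the Manin--Drinfeld theorem. For a number field $K$, put $\sC(W)(K)=\sC(W)\cap J_W(K)$. Let $\sC_K(W)$ consist of the classes that contain a cuspidal divisor fixed by $\Gal(\overline\Q/K)$. Then
\begin{equation}\label{eq:chain}
\sC_K(W)\subseteq\sC(W)(K)\subseteq J_W(K)_\tor.
\end{equation}
For $W=\{1\}$ and $K=\Q$, Ribet asked whether the first inclusion is an equality, and Yoo conjectured that it is. Equality in the second is the generalized Ogg conjecture. The earlier results closest to ours are the following.
\begin{enumerate}
\item[(a)] Wang and Yang \cite[Theorem 3]{WY} proved the first equality for $X_0(N)$ over $\Q$ when $N=n^2M$, with $n\mid24$ and $M$ squarefree.
\item[(b)] Guo, Yang, Yoo and Yu \cite{GYYY} proved it for $N=p^2M$, with $p$ prime and $M$ squarefree. They also expressed the modular units of every level through explicit products of Siegel functions. Yoo and Yu \cite{YY} treated the levels whose largest square divisor is odd and has at most two prime factors.
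\item[(c)] Mazur \cite{Mazur} proved Ogg's conjecture at prime level. In a recent preprint, Najman, Nie, Wei, Zhu and Zou \cite[Theorem 1.1]{N} use the unbounded denominators theorem to prove both equalities for $X_0(N)$ over $\Q$, for all $N$. They report that Laurent has also announced a proof.
\item[(d)] The same preprint treats the curves between $X_1(N)$ and $X_0(N)$. Its general theorem over cyclotomic fields omits the primes dividing the degree, which are the only primes at which the first inclusion can be strict. It also shows that the analogous inclusion is strict for $X_1(28)$ over $\Q(\zeta_7)$ \cite[Theorem 1.7 and Proposition 17.16]{N}.
\end{enumerate}

Here we let $N$, $W$ and $K$ all vary. Write $N=\prod p^{e_p}$, and let $L$ be the largest integer with $L^2\mid N$. Let $W_\square$ be the subgroup of perfect squares in $W$, and put
$$
r=[W:W_\square],\qquad
s=\begin{cases}
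1,&\text{if some $Q\in W$ is even},\\
[\{Q\in W:Q\equiv\pm1\bmod 8\}:W_\square],&\text{otherwise}.
\end{cases}
$$
Our first theorem settles Ribet's question on every Atkin--Lehner quotient.

\begin{Theorem}\label{thm:Q}
Let $N$ and $W$ be arbitrary. If $s>1$ and $4s^2\mid N$, then $\sC_\Q(W)$ has index $2$ in $\sC(W)(\Q)$. In all other cases $\sC_\Q(W)=\sC(W)(\Q)$.
\end{Theorem}

\begin{Remark}
The first exception is $X_0(112)/w_7$, whose level is among those considered in \cite{WY}. On this curve the class of $3(1/4)-3(\infty)$ is rational and contains no rational cuspidal divisor. See Remark \ref{rem:112}.
\end{Remark}

Theorem \ref{thm:Q} is the case $K=\Q$ of the next result. Call a prime $p$ \emph{linked} if it divides an element of $W_\square$ while $p^{e_p}\notin W$.

\begin{Theorem}\label{thm:K}
Let $N$ and $W$ be arbitrary, and let $K$ be a number field with exactly $n$ roots of unity. Then $\sC(W)(K)/\sC_K(W)$ is a $2$-group with a cyclic subgroup of order
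$$
\frac{\gcd(L,sn)}{\gcd(L,\lcm(s,n))}.
$$
If $K$ is unramified at every linked prime, this subgroup is the whole quotient. In particular, $\sC_K(W)=\sC(W)(K)$ for every number field $K$ when $X_W$ is $X_0(N)$ or $X_0^*(N)$, and when it is $X_0^+(N)$ with $N$ not a square.
\end{Theorem}

\begin{Remark}
The ramification condition cannot be removed (Remark \ref{rem:225}). We have no closed formula for the whole quotient when it fails.
\end{Remark}

The proof of Theorem \ref{thm:K} does not use \cite{N}. Combining our methods with \cite[Theorem 1.1]{N} gives information on the outer groups in \eqref{eq:chain}. Put $\sT(W)=J_W(\Q)_\tor/\sC_\Q(W)$.

\begin{Theorem}\label{thm:plus}
\begin{enumerate}
\item[(a)] The group $\sT(W)$ is killed by $|W|$ and has an element of order $r/\gcd(r,16)$.
\item[(b)] Let $X_W=X_0^+(N)$. If $N=2M$, where $M>1$ and every prime factor of $M$ is $1$ modulo $8$, then $\sT(W)$ has order $2$. Otherwise $\sT(W)=0$.
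\end{enumerate}
\end{Theorem}

For squarefree $N$ the curve $X_0^*(N)$ has one cusp, so $\sT(W(N))$ is the whole rational torsion subgroup of its Jacobian $J_0^*(N)$.

\begin{Theorem}\label{thm:star}
Let $N$ be odd and squarefree with $t\ge3$ prime factors. Let $E$ be the set of $Q\mid N$ such that $-Q$ is a square modulo $N/Q$. Consider the group of triples
$$
(n,n',\lambda)\in\Z/2^{t-2}\Z\times\Z/2\Z\times\mathrm{Hom}(W(N),\{\pm1\})
$$
such that $\lambda(Q)=(-1)^{n+n'}$ for all $Q\in E$, and such that $n'=0$ if some $Q\in E$ is $3$ modulo $4$. This group embeds in $J_0^*(N)(\Q)_\tor$ with index at most $2$. The index is $1$ if at least two prime factors of $N$ are $3$ modulo $4$.
\end{Theorem}

\begin{Remark}
We take from \cite{WY} the idea of dividing by an eta quotient so that the orders at $0$ and $\infty$ become integers. Our functions $F_\phi$ are a form of the Siegel distribution of Kubert and Lang \cite{KL}. The translations into cohomology that open Sections 3 and 4 are standard; they appear in \cite{N} for the curves treated there.
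\end{Remark}

\section{Modular units on $X_0(N)/W$}

Let $\Gamma_W\subset\mathrm{PGL}_2^+(\Q)$ be the group represented by the integer matrices $\gamma=\SM abcd$ of determinant $Q\in W$ with $Q\mid a$, $Q\mid d$ and $N\mid c$. We always use such representatives, and $w_Q$ denotes one of determinant $Q$. We write $\e(z)=e^{2\pi iz}$ and $q=\e(\tau)$, and $\doteq$ means equality up to a nonzero constant. Sets are identified with their indicator functions.

\subsection{A basis permuted by the Galois group}
Let $\phi$ be an even, locally constant, compactly supported, integer-valued function on the row vectors $\mathbb A_f^2$. Choose $M\ge1$ so that $\phi$ is periodic under $M\widehat\Z^2$, and set
\begin{gather*}
F_\phi(\tau)=q^{b(\phi)}\prod_{u\in\Q_{>0}}\ \prod_{v\in\Q/M\Z}
\Bigl(1-\e\bigl((u\tau+v)/M\bigr)\Bigr)^{\phi(u,v)},\\
b(\phi)=\frac14\sum_{u,v\in\Q/M\Z}\phi(u,v)B_2(\{u/M\}).
\end{gather*}
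By the distribution relations for $1-X$ and for the Bernoulli polynomial $B_2$, this is independent of $M$. It is therefore unchanged when $\phi$ is dilated by a positive rational number.

For $\phi=m\widehat\Z\times\widehat\Z$ we get $\eta(m\tau)$. Up to constants, a pair of distinct cosets $\pm\alpha+\widehat\Z^2$ gives the Siegel function $g_\alpha$, and a coset of order $2$ gives an $\SL_2(\Z)$-translate of $\eta(2\tau)/\eta(\tau)$. Let $\phi\gamma$ be the transport of $\phi$ under $(u,v)\mapsto(u,v)\gamma$. The transformation laws in \cite[Chapter 2]{KL} give
\begin{equation}\label{eq:transf}
F_\phi(\gamma\tau)\doteq(c\tau+d)^{\phi(0)/2}F_{\phi\gamma}(\tau)
\end{equation}
for $\gamma\in\SL_2(\Z)$. They also show that $F_\phi$ is a modular function for a congruence subgroup when $\phi(0)=0$. Formula \eqref{eq:transf} is immediate for positive diagonal matrices, so it holds on $\mathrm{GL}_2^+(\Q)$.

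Let $\sP=\sP(N)$ be the multiplicative group of the $F_\phi$ with $\phi$ invariant under $\Gamma_0(N)$. We call $\phi(0)/2$ the weight. Let $\sE\subset\sP$ be generated by the $\eta(m\tau)$ with $m\mid N$. A subscript $0$ denotes the subgroup of weight $0$. By \eqref{eq:transf}, the rule $F_\phi^w=F_{\phi w}$ defines an action of $W(N)$ on $\sP$.

For $p\mid N$ and $e=e_p$, define subsets of $\Q_p^2$ by
\begin{align*}
\Lambda_i&=p^i\Z_p\times\Z_p&&(0\le i\le e),\\
O_{i,t}&=\{(p^iu,v):u,v\in\Z_p^\times,\ uv\equiv t\bmod p^{\min(i,e-i)}\}&&(0<i<e),
\end{align*}
where $t$ is a unit modulo $p^{\min(i,e-i)}$. With $p\Lambda$ denoting the dilated set, we have
\begin{equation}\label{eq:rel}
\sum_tO_{i,t}=\Lambda_i-\Lambda_{i+1}-p\Lambda_{i-1}+p\Lambda_i.
\end{equation}
The matrix $w_Q$ acts on these sets by
\begin{equation}\label{eq:action}
\begin{aligned}
\Lambda_i&\mapsto\Lambda_i,&O_{i,t}&\mapsto O_{i,Qt}&&\text{if }p\nmid Q,\\
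\Lambda_i&\mapsto p^i\Lambda_{e-i},\quad&O_{i,t}&\mapsto p^iO_{e-i,-tQ/p^e}&&\text{if }p\mid Q.
\end{aligned}
\end{equation}
Applying $\zeta\mapsto\zeta^k$ to the coefficients of $F_\phi$ replaces $\phi$ by $\phi\SM100k$. This fixes $\Lambda_i$ and sends $O_{i,t}$ to $O_{i,kt}$.

Let $\mathcal B_p$ consist of $\Lambda_{j-1}$ and $\Lambda_j$, where $j=\lceil e/2\rceil$, together with all the $O_{i,t}$. For $p\nmid N$ let $\mathcal B_p=\{\Z_p^2\}$. Put $G=\Gal(\Q(\zeta_N)/\Q)=(\Z/N\Z)^\times$.

\begin{Lemma}\label{lem:basis}
\begin{enumerate}
\item[(a)] The $F_\beta$ with $\beta=\bigotimes_p\beta_p$ and $\beta_p\in\mathcal B_p$ form a basis of $\sP$. The group $G$ permutes this basis and commutes with $W(N)$. Every modular unit on $X_0(N)$ is a constant multiple of an element of $\sP_0$.
\item[(b)] Let $S$ be a set of primes dividing $N$, and let $I_S=\prod_{p\in S}(\Z/p^{e_p}\Z)^\times\subset G$. Replacing $\mathcal B_p$ by $\{\Lambda_0,\dots,\Lambda_{e_p}\}$ for all $p\in S$ gives a basis of $\sP^{I_S}$. In particular $\sP^G=\sE$.
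\end{enumerate}
\end{Lemma}

\begin{proof}
The closure of $\Gamma_0(N)$ in $\SL_2(\widehat\Z)$ is a product of local groups, so an invariant $\phi$ is a sum of tensor products of local invariant functions. At $p\mid N$, the orbits of primitive vectors are $\Lambda_0-\Lambda_1$, $\Lambda_e-p\Lambda_{e-1}$ and the $O_{i,t}$. By \eqref{eq:rel}, every local invariant function is thus an integral combination of dilates of members of $\mathcal B_p$ by powers of $p$. The same holds at $p\nmid N$.

A factor $p^k$ at $p$ is removed by dilating all of $\phi$ by $p^{-k}$, which merely permutes the other sets $\mathcal B_{p'}$. Hence the $F_\beta$ generate $\sP$. Note for later use that the rewriting at $p$ involves only identities at $p$ and dilations by powers of $p$.

By \cite[Theorem 1.8]{GYYY}, every modular unit on $X_0(N)$ is a constant times a product of integral powers of certain functions $F_{m,h}$. Their product expansions show that $F_{m,h}\doteq F_\phi$, where $\phi$ is the closure of
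$$
\{(mk,v):k\in\Z,\ (k,N/m)=1,\ v\equiv h\bar k/l\bmod\Z\}.
$$
Here $l^2$ is the largest square dividing $N/m$, and $k\bar k\equiv1\bmod l$. This set is $\Gamma_0(N)$-invariant, which proves the last assertion of (a). Since $\sP$ also contains $\eta$, the Manin--Drinfeld theorem shows that its rank is at least the number of cusps. That number is $\prod_p|\mathcal B_p|$, so the $F_\beta$ are independent. The assertions about $G$ follow from the formulas above.

The group $\sP^{I_S}$ has a basis of products over $I_S$-orbits. By \eqref{eq:rel}, the functions listed in (b) generate these products, and their number equals the number of orbits.
\end{proof}

We shall often use that $H^1$ of a finite group vanishes on a lattice with a permuted basis. Let $\Nm:\sP^{W_\square}\to\sP^W$ be the map $F\mapsto\prod_{w\in W/W_\square}F^w$.

\begin{Lemma}\label{lem:norm}
Let $H$ be a subgroup of $G$.
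\begin{enumerate}
\item[(a)] We have $\Nm(\sP_0^{W_\square\times H})=\sP_0^{W\times H}$. All weights in $\sP^W$ are multiples of $r/2$.
\item[(b)] If $H\supset I_S$, where $S$ is the set of linked primes, then $H^1(H,\sP_0^W)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Sort the basis elements by recording, for each $p$ with $e_p$ odd, whether the index $i$ of $\beta_p$ is less than $e_p/2$. This splits $\sP$ into $G$-stable summands, which $W/W_\square$ permutes freely by \eqref{eq:action}. Hence $\Nm$ has a $G$-equivariant section. As $\Nm$ multiplies weights by $r$, part (a) follows.

It also follows that $\sP^W=\sP_0^W\times\langle\Nm\eta(L\tau)\rangle$. So $\sP_0^W$ is a direct summand of the $G$-module $\sP^{W_\square}$. For (b) it suffices to prove $H^1(H,\sP^W)=0$ when $W=W_\square$.

Suppose that $p^{e_p}=p^{2j}\in W$. The span of the $F_\beta$ with $\beta_p\ne\Lambda_{j-1}$ is $W$-stable. By \eqref{eq:action}, the involution $w_{p^{2j}}$ sends $\Lambda_{j-1}$ to $p^{j-1}\Lambda_{j+1}$ and acts at the other primes as dilation by $p^j$. By \eqref{eq:rel} with $i=j$, it therefore acts as $-1$ on the quotient of $\sP$ by this span. Thus $\sP^W$ lies in the $W$-stable span $P$ of the $F_\beta$ having $\beta_p\ne\Lambda_{j-1}$ for all such $p$.

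The group $I_S$ permutes a basis of $P$. The basis of $P^{I_S}$ obtained as in Lemma \ref{lem:basis}(b) is permuted by $H\times W$. Inflation-restriction gives $H^1(H\times W,P)=0$, and $H^1(H,\sP^W)$ injects into this group.
\end{proof}

\subsection{Characters on $\Gamma_0(N)$}
Each $F\in\sP_0^W$ satisfies $F\circ\gamma=\nu_F(\gamma)F$ for a character $\nu_F$ of $\Gamma_W$. This character is trivial on a congruence subgroup. It is also trivial on elliptic elements, because $F$ has no zeros or poles in the upper half-plane.

Let $\sA(W)$ be the finite group of these characters, and let $\sA^\eta(W)$ be the subgroup coming from $\sE_0^W$. If $\sU(W)$ denotes the modular units on $X_W$ modulo constants, then
\begin{equation}\label{eq:UPA}
1\longrightarrow\sU(W)\longrightarrow\sP_0^W\longrightarrow\sA(W)\longrightarrow1
\end{equation}
is exact. This makes $\sA(W)$ a $G$-module in which $\sA^\eta(W)$ is fixed pointwise.

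We record some classical facts. Put $T=\SM1101$ and $T'=\SM10N1$. These matrices generate $\Gamma_1(N)$ modulo every principal congruence subgroup. So a congruence character of $\Gamma_0(N)/\{\pm1\}$ that kills both is $\gamma\mapsto\chi(d)$ for an even Dirichlet character $\chi$ modulo $N$. If $\nu_F=\chi$ and $\sigma$ is a Galois automorphism, then $\nu_{F^\sigma}=\sigma\circ\chi$.

For $\theta=\prod_m\eta(m\tau)^{r_m}\in\sE$, put
$$
x=\sum_m mr_m,\qquad y=\sum_m\frac Nmr_m,\qquad\Pi=\Pi(\theta)=\prod_m m^{r_m}.
$$
In weight $0$, Dedekind's formula (see \cite[Section 2]{WY}) gives $\nu_\theta^{24}=1$, $\nu_\theta(T)=\e(x/24)$, $\nu_\theta(T')=\e(-y/24)$, and
\begin{equation}\label{eq:eta}
\nu_\theta(\gamma)^3=\JS{\Pi}{|d|}\e\Bigl(\frac{d(bx-cy/N)}8\Bigr)
\qquad(\gamma\in\Gamma_0(N),\ d\text{ odd}).
\end{equation}
Let $\kappa$ be the character of the weight $3$ form $\eta^6$. It has level $4$ and order $4$, and $\kappa(-1)=-1$. Its square $\epsilon$ is the sign character of $\SL_2(\Z/2\Z)\simeq S_3$. By \eqref{eq:eta} and quadratic reciprocity,
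\begin{equation}\label{eq:odd}
\eta(m\tau)^3/\eta(\tau)^3\ \text{ has character }\ \kappa^{(m-1)/2}\JS dm\ \text{ on }\Gamma_0(m)\quad(m\text{ odd}).
\end{equation}

The next lemma removes primes from the level by means of congruences.

\begin{Lemma}\label{lem:lower}
Let $\ell$ be a prime and let $Q\in W(N)$ be a square, possibly $1$. Put $N_1=\lcm(Q,\ell^{e_\ell})$ and $L_1=(L,N_1)$. The $\ell$-part of $\sA(\{1,Q\})$ is generated by the $\ell$-parts of the characters of
$$
\eta(pL\tau)/\eta(L\tau)\quad(p\mid N/N_1\text{ prime}),\qquad f(L\tau/L_1)\quad(f\in\sP_0(N_1)^{w_Q}).
$$
\end{Lemma}

\begin{proof}
Let $p\mid N/N_1$, and let $\mathfrak p$ be a prime of $\overline\Q$ above $p$. We first prove:
\begin{quote}
$(*)$ If $g\in\sP_0^{w_Q}$ and $g\equiv1\bmod\mathfrak p$, then $\nu_g$ has $p$-power order.
\end{quote}
In the variable $\sqrt Q\tau$, the group $\Gamma_{\{1,Q\}}$ becomes a subgroup of $\Gamma_0(p^{e_p})$, and $g$ has some level $p^kM$ with $p\nmid M$. By \cite[VII, Corollaire 3.12]{DR}, if a holomorphic modular form on $\Gamma(p^kM)$ has $q$-expansion $\equiv0\bmod\mathfrak p$, then so do its transforms under $\Gamma_0(p^k)$. Apply this to $g-1$ times a large power of $\eta^{24}$. We obtain $\nu_g(\gamma)\equiv1\bmod\mathfrak p$, so that $\nu_g(\gamma)$ has $p$-power order, for the elements $\gamma$ of our group in $\Gamma_0(p^k)$. Any other element is moved into $\Gamma_0(p^k)$ by a power of $\SM10{NM}1$, at which $\nu_g$ also has $p$-power order. This proves $(*)$.

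Define an endomorphism $\rho_p$ of $\sP$ on the basis as follows. It keeps $\beta_p=\Lambda_i$, and it replaces $\beta_p=O_{i,t}$ by
$$
p^i\Z_p^\times\times p^k\Z_p=p^k(\Lambda_{i-k}-\Lambda_{i-k+1}),\qquad k=\min(i,e_p-i).
$$
The replacement commutes with dilations prime to $p$. The same rule is therefore valid whatever the components of $\phi$ away from $p$ are, and so $\rho_p$ commutes with $w_Q$. For each $u$, the old and new sets of $v$ differ by a translation at $p$. Thus $b(\phi)$ is unchanged, and the numbers $\e(v/M)$ change by $p$-power roots of unity. Hence $F/\rho_pF\equiv1\bmod\mathfrak p$.

Now let $F\in\sP_0^{w_Q}$. By $(*)$, we may apply all the $\rho_p$ with $p\mid N/N_1$ without changing the $\ell$-part of $\nu_F$. Then
\begin{equation}\label{eq:fm}
F=\prod_{m\mid N/N_1}f_m(m\tau),\qquad f_m\in\sP(N_1).
\end{equation}
This expression is unique by Lemma \ref{lem:basis}(b), so each $f_m$ is fixed by $w_Q$. Divide each $f_m$ by the power of $\eta(L_1\tau)$ of the same weight. This writes $F$ as a product of powers of functions
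$$
f(m\tau)\ \text{ with }f\in\sP_0(N_1)^{w_Q},\qquad\eta(pmL_1\tau)/\eta(mL_1\tau).
$$
If $g$ is one of these and $p'\mid N/N_1$ is prime, then $g(p'\tau)$ is congruent modulo $p'$ to the $p'$th power of a Galois conjugate of $g$. By $(*)$, the group of $\ell$-parts given by each family does not depend on $m$. Take $m=L/L_1$.
\end{proof}

\begin{Lemma}\label{lem:power}
Let $N=h^2$, where $h=\ell^i>2$ is a prime power, and let $f_t=F_{O_{i,t}}$. There is $\theta\in\sE_0$ such that the character of $f_t/\theta$ is a Dirichlet character $\chi$ whose $\ell$-part has order $h$.
\end{Lemma}

\begin{proof}
With $z=h\tau$, we have $f_t\doteq\prod_\alpha g_{(\alpha/h,\,t\bar\alpha/h)}(z)$, where $\alpha$ runs over $(\Z/h\Z)^\times/\{\pm1\}$ and $\bar\alpha$ is its inverse. The cusps $z=\infty,0,1$ have width $h$, and the order of $f_t$ at such a cusp $z=a/c$ is
$$
\frac h2\sum_\alpha B_2\Bigl(\Bigl\{\frac{a\alpha+ct\bar\alpha}h\Bigr\}\Bigr).
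$$
At $\infty$ and $0$ this equals $(1-\ell)/24$.

The quotient $\eta(\tau)/\eta(\ell\tau)$ and its image under $w_N$ have
$$
(x,y)=(1-\ell)(1,-h^2/\ell),\qquad(x,y)=(1-\ell)(-h^2/\ell,1).
$$
Let $k\in\{3,8\}$. If $\ell\mid k$, then $(1,-h^2/\ell)$ and $(-h^2/\ell,1)$ span $(\Z/k\Z)^2$. If $\ell\nmid k$, then $\ell^2\equiv1\bmod k$, and both displayed pairs are congruent to $(1-\ell)(1,1)$. So some $\theta\in\sE_0$ has $x\equiv y\equiv1-\ell\bmod24$. Then $f_t/\theta$ has integral orders at $\infty$ and $0$, and its character is a Dirichlet character $\chi$.

Complex conjugation shows that $f_t/f_{-t}$ has character $\chi^2$. For $k\in\Z$ we have
$$
\frac h2B_2(\{k/h\})\equiv\frac{k^2}{2h}-\frac k2+\frac h{12}\pmod\Z.
$$
Hence the order of $f_t/f_{-t}$ at $z=1$ is congruent to $t\varphi(h)/h=t(\ell-1)/\ell$ modulo $\Z$. The stabilizer of this cusp in $\Gamma_0(N)/\{\pm1\}$ is generated by $\SM{1-h}1{-h^2}{1+h}$, so $\chi((1+h)^2)$ has order $\ell$. The $\ell$-part of $(\Z/h^2\Z)^\times/\{\pm1\}$ is cyclic, and $(1+h)^2$ is the $(h/\ell)$th power of a generator. The lemma follows.
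\end{proof}

Return to general $N$, and let $h$ be the $\ell$-part of $L$. If $h>2$, let $\sX_\ell$ be the group of even Dirichlet characters of $\ell$-power conductor and of order dividing $h$. It is cyclic of order $h$. If $h\le2$, put $\sX_\ell=1$.

\begin{Corollary}\label{cor:X0}
We have $\sA(\{1\})=\sA^\eta(\{1\})\prod_\ell\sX_\ell$. Each $\chi\in\sX_\ell$ is the character of an element of $\sP_0(\ell^{e_\ell})$ with coefficients in $\Q(\chi)$.
\end{Corollary}

\begin{proof}
At level $\ell^e$ we have $F_{O_{i,t}}=f_t(\ell^{i-k}\tau)$, where $k=\min(i,e-i)$ and $f_t$ is formed at level $\ell^{2k}$. This is an eta quotient if $\ell^k=2$. So the inclusion $\subset$ follows from Lemmas \ref{lem:lower} and \ref{lem:power}.

A character in $\sX_\ell$ of order $\ell^k>2$ belongs to a power of $f_t/\theta$, whose coefficients lie in $\Q(\zeta_{\ell^k})$. The character of order $2$ belongs to $\eta(\tau)^2\eta(4\tau)^7\eta(2\tau)^{-7}\eta(8\tau)^{-2}$, a quotient already used in \cite{WY}.
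\end{proof}

\subsection{Characters on $\Gamma_W$}
We begin with the Fricke group. For $m\mid N$ put
$$
\theta_m=\frac{\eta(\tau)\eta(N\tau)}{\eta(m\tau)\eta(N\tau/m)}.
$$
This element of $\sE_0$ is fixed by $w_N$ and has $x=(m-1)(N/m-1)$.

\begin{Lemma}\label{lem:fricke}
Let $N>1$, and let $\nu$ be a character of $\Gamma_{\{1,N\}}$ that is trivial on elliptic elements and whose restriction to $\Gamma_0(N)$ lies in $\sA(\{1\})$.
\begin{enumerate}
\item[(a)] If $\nu(T)=1$, then $\nu=1$.
\item[(b)] Suppose that $\nu$ has $2$-power order. If $N=2M$ and all prime factors of $M$ are $1$ modulo $8$, then $\nu(T)=\pm1$. For all other $N$, the character $\nu$ is a power of some $\nu_{\theta_m}^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $w=\SM0{-1}N0$. If $\gamma=\SM ab{Nb}d\in\Gamma_0(N)$, then $w$ and $\gamma w$ have trace $0$. Hence
\begin{equation}\label{eq:sym}
\nu(w)=1,\qquad\nu\SM ab{Nb}d=1.
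\end{equation}
Every prime $d\nmid2N$ with $\JS{-N}d=1$ occurs here, even with $8\mid b$. By Dirichlet's theorem, a Dirichlet character that is trivial on these primes is $1$ or $\JS{-N}{\cdot}$. So it is trivial if it is even. Since $\nu(T')=\nu(wT^{-1}w^{-1})=\nu(T)^{-1}$, this proves (a).

For (b) it now suffices to match $\nu(T)$, which is an $8$th root of unity by Corollary \ref{cor:X0}. If $4\mid N$, take $m=2$.

Otherwise $\nu=\nu_\theta^3$ on $\Gamma_0(N)$ for some $\theta\in\sE_0$. Then $\nu(T)=\e(x/8)$ and $x\equiv y\bmod8$. By \eqref{eq:eta} and the first paragraph, $\Pi$ is a square. Let $m'$ be the odd part of $m$, and put $z=\sum m'r_m=\sum(m'-1)r_m$. As $\Pi$ is a square, $4\mid z$. Moreover $8\mid z$ unless $N$ has a prime factor $p\equiv3\bmod4$.

Let $N$ be odd, so that $x=z$. If $x\equiv4\bmod8$, then such a $p$ exists, and $\nu=\epsilon$ on $\Gamma_0(N)$ by \eqref{eq:odd}. Taking $b=1$ and $d=2$ in \eqref{eq:sym} forces $N\equiv1\bmod4$. So $m=p$ works.

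Let $N=2M$ with $M$ odd. The number $z'=\sum_{2\mid m}m'r_m$ is even, and we have $x=z+z'$ and $y\equiv-Mz'\bmod8$. Thus $x$ is even, and $m=p$ works if some $p\equiv3\bmod4$ divides $M$. If none does, then $x\equiv y$ reads $(M+1)z'\equiv0\bmod8$, so $4\mid x$. In that case $m=p$ works if some $p\equiv5\bmod8$ divides $M$.
\end{proof}

Now suppose that $W=W_\square$, and let $\Sigma$ be the set of primes dividing elements of $W$. In the variable $z=L\tau$, an element $\gamma\in\Gamma_W$ of determinant $Q$ acts by
$$
\gamma^*=Q^{-1/2}\SM a{Lb}{c/L}d\in\SL_2(\Z).
$$
Modulo a prime $p\mid L$, this matrix is antidiagonal if $p\mid Q$ and diagonal otherwise. Put $d^*=d/\sqrt Q$. If $2\notin\Sigma$, let $\sX$ be the group of characters $\chi^*(\gamma)=\chi(d^*)$ with $\chi\in\sX_2$. If $2\in\Sigma$, put $\sX=1$.

\begin{Lemma}\label{lem:squares}
If $W=W_\square$, the $2$-part of $\sA(W)$ is generated by $\sX$ and the $2$-part of $\sA^\eta(W)$. Each $\chi^*\in\sX$ is the character of an element of $\sP_0^W$ with coefficients in $\Q(\chi)$, and $G$ acts on $\sX$ through its action on values.
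\end{Lemma}

\begin{proof}
Throughout the proof, characters are replaced by their $2$-parts. Write $e=e_2$, and let $L'$ be the odd part of $L$. Let $B$ be the set of primes $p\mid N$ such that $-1$ is not a square modulo $p^{e_p}$. Let $\lambda_p$ be the character of $W$ that is $-1$ exactly on the multiples of $p$. Consider three types of characters.
\begin{enumerate}
\item[(1)] The characters of $f(L'\tau)$. Here $f\in\sP_0(2^e)$ is arbitrary if $2\notin\Sigma$, and $f$ is a power of $\eta(\tau)\eta(2^e\tau)/\eta(2^{e/2}\tau)^2$ if $2\in\Sigma$.
\item[(2)] The characters $\mu_p(\gamma)=\kappa(\gamma^*)^{(p-1)/2}\JS{d^*}p$ of $\eta(pz)^3/\eta(z)^3$, for odd $p\mid N$ outside $\Sigma$.
\item[(3)] The characters $\omega_p(\gamma)=\epsilon(\gamma^*)\lambda_p(\gamma)$, for $p\in B$.
\end{enumerate}
Type (3) lies in $\sA^\eta(W)$. Indeed $\omega_2=1$, and $\omega_p=\mu_p^2$ for odd $p\notin\Sigma$. For odd $p\in\Sigma$, the function $(\eta(pz)\eta(z/p)/\eta(z)^2)^3$ has character $\omega_p$, by \eqref{eq:odd} and its invariance under $z\mapsto-1/z$.

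If $2\notin\Sigma$, then $\Gamma_W$ maps into $\Gamma_0(2^e)$ in the variable $L'\tau$. In view of Corollary \ref{cor:X0}, all assertions follow once we show that the three types generate the $2$-part of $\sA(W)$. For $W=\{1\}$ this is Lemma \ref{lem:lower}.

\emph{Step 1: $W=\{1,N\}$.} By Lemma \ref{lem:fricke}(a), a character is determined by its value at $T$, an $8$th root of unity. If $N$ is even, type (1) attains a primitive one, because $L'(2^{e/2}-1)^2$ is odd. If $N$ is odd, Lemma \ref{lem:fricke}(b) shows that the value is $\pm1$, and that it is $1$ when $B$ is empty. Since $\omega_p(T)=-1$, type (3) suffices.

\emph{Step 2: $W=\{1,Q\}$.} By Lemma \ref{lem:lower} and Step 1, we may assume that $N=2^eQ$ with $Q$ odd and $e\ge1$. Then $\sP$ is the direct product of two $w_Q$-stable groups. The first is $\{f(2^{\lfloor e/2\rfloor}\tau):f\in\sP(Q)\}$, which Step 1 handles. The second consists of the $F_\phi$ with
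\begin{equation}\label{eq:shape}
\phi=\sum_\beta\beta\otimes\phi_\beta,
\end{equation}
where $\beta$ runs over the subsets $\Lambda_{j-1}-\Lambda_j$ and $O_{i,t}$ of $\Q_2^2$, and the $\phi_\beta$ are invariant functions at the odd primes. All these $\beta$ avoid $0$.

Let $F$ be a $w_Q$-invariant element of the second group. We pass to the variable $\sqrt Q\tau$, which preserves the shape \eqref{eq:shape}. The closure of our group in $\SL_2(\widehat\Z)$ is then $\Gamma_2\times\Gamma'$. Here $\Gamma_2$ is the closure of $\Gamma_0(2^e)$ in $\SL_2(\Z_2)$, and $\Gamma'$ is the component at the odd primes. We claim that $\nu_F$ is trivial on $\Gamma'$.

For a compact open set $D\subset\mathbb P^1(\Q_2)$, let $\phi_D$ be the restriction of $\phi$ to the vectors whose $2$-adic direction lies in $D$. Put $F_D=F_{\phi_D}$. This depends only on $F$ and $D$, because passing from \eqref{eq:shape} to the expression of $F$ in a basis uses only identities at odd primes and dilations, and these commute with restriction to $D$.

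For $g\in\Gamma'$, the function $\phi g$ again has the shape \eqref{eq:shape} and represents $F$. Hence $F_{\phi_Dg}=F_D$. Under the usual action of $\SL_2(\widehat\Z)$ on modular functions, $\Gamma'$ therefore acts on $F_D$ by a character. Let $\psi_D$ be its $2$-part. The kernel of reduction modulo $Q$ in $\Gamma'$ has no character of order $2$, so the order of $\psi_D$ divides $|\SL_2(\Z/Q\Z)|$. An element $g_2\in\Gamma_2$ commutes with $\Gamma'$ and sends $F_D$ to a multiple of $F_{Dg_2}$. Thus $\psi_{Dg_2}=\psi_D$.

Let $D$ run over the fibres of $\mathbb P^1(\Q_2)\to\mathbb P^1(\Z/2^k\Z)$, with $k\ge e$. The principal congruence subgroup of level $2^e$ permutes them in orbits of size $2^{k-e}$. So $\nu_F|_{\Gamma'}=\prod_D\psi_D$ is a product of $2^{k-e}$th powers of characters of bounded order. Taking $k$ large proves the claim.

Now apply to $F$ the proof of Lemma \ref{lem:lower} with $Q$ replaced by $1$. All the $f_m$ in \eqref{eq:fm} have weight $0$, so $\nu_F$ agrees on $\Gamma_0(N)$ with a character of type (1). Both factor through $\Gamma_2$, in which $\Gamma_0(N)$ has dense image. They are therefore equal.

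\emph{Step 3: general $W$.} Let $\nu$ lie in the $2$-part of $\sA(W)$. On $\Gamma_0(N)$, it is a character of $2$-power level times $\JS dm$ for a unique odd squarefree $m\mid N$. By Step 2, $m$ is prime to every $Q\in W$. After multiplying $\nu$ by $\prod_{p\mid m}\mu_p$, we may assume that $m=1$.

Apply Step 2 to some $Q\in W$, chosen even if possible. Each $\mu_p$ now occurs with an even exponent. After dividing by a character of type (1), we may therefore assume that $\nu$ equals $1$ or $\epsilon(\gamma^*)$ on $\Gamma_0(N)$. If $B$ is empty, then $\Gamma_0(N)$ contains an element of trace $0$, and this excludes the second case. If $B$ is not empty, we remove the second case by multiplying by some $\omega_p$. So we may assume that $\nu$ is a character of $W$.

The characters $\omega_p\omega_{p'}=\lambda_p\lambda_{p'}$ with $p,p'\in B$ are available. By duality, it remains to show that $\nu(w_Q)=1$ whenever $Q$ is divisible by all or by none of the primes in $B$. In the first case $-Q$ is a square modulo $N/Q$, so $w_Q$ can be chosen elliptic. In the second case $Q$ is odd, and all three types for $\{1,Q\}$ depend only on $\gamma^*$ modulo an integer prime to $Q$. We can choose $w_Q$ with $w_Q^*\equiv1$ modulo that integer, and Step 2 gives $\nu(w_Q)=1$.
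\end{proof}

\section{The two groups $\sC(W)(K)$ and $\sC_K(W)$}

This section contains the proof of Theorem \ref{thm:K}. Put $H=\Gal(K(\zeta_N)/K)\subset G$. The cusps are defined over $\Q(\zeta_N)$ and $\infty$ is rational. So the divisors $(c)-(\infty)$ with $c\neq\infty$ form a basis of the degree $0$ cuspidal divisors, and $H$ permutes it. Taking cohomology gives
$$
\sC(W)(K)/\sC_K(W)\simeq H^1(H,\sU(W)).
$$
From \eqref{eq:UPA} we obtain an exact sequence
\begin{equation}\label{eq:D}
0\longrightarrow\sD\longrightarrow H^1(H,\sU(W))\longrightarrow H^1(H,\sP_0^W),
\end{equation}
where
$$
\sD=\sA(W)^H/\{\nu_F:F\in\sP_0^{W\times H}\}.
$$
By Lemma \ref{lem:norm}(b), the last term of \eqref{eq:D} vanishes if $K$ is unramified at the linked primes. Two tasks remain:
\begin{enumerate}
\item[(a)] to show that $H^1(H,\sU(W))$ is a $2$-group;
\item[(b)] to show that $\sD$ is cyclic of the stated order.
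\end{enumerate}

\subsection{The curve $X_0(N)$ and the odd part}
Let $W=\{1\}$. By Corollary \ref{cor:X0}, an element of $\sA(W)$ has the form $\nu_\theta\prod_\ell\chi_\ell$ with $\chi_\ell\in\sX_\ell$. If it is fixed by $H$, so is each $\chi_\ell$. Then $\Q(\chi_\ell)\subset K$, and $\chi_\ell$ is the character of an element of $\sP_0^H$. Thus $\sD=0$. There are no linked primes, so $H^1(H,\sU(\{1\}))=0$.

For any $W$, the module $\sU(W)\otimes\Z[1/2]$ is a direct summand of $\sU(\{1\})\otimes\Z[1/2]$. This proves (a). From now on all character groups are replaced by their $2$-parts.

\subsection{Norms of characters}
The norm takes $\sU(W_\square)$ into $\sU(W)$, so it induces a $G$-equivariant map $\Nm:\sA(W_\square)\to\sA(W)$. Let $\sX$ be the group attached to $W_\square$ in Lemma \ref{lem:squares}. In $\sX$ and in $\Nm\sX$, the $H$-invariants are the $n$-torsion.

By Lemma \ref{lem:squares}, the characters of $\sP_0^{W_\square\times H}$ form the group $\sA^\eta(W_\square)\,\sX[n]$. Applying Lemma \ref{lem:norm}(a) to the trivial group, to $H$ and to $G$, we get
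\begin{equation}\label{eq:D2}
\sD=\frac{\sA^\eta(W)\cdot(\Nm\sX)[n]}{\sA^\eta(W)\cdot\Nm(\sX[n])}.
\end{equation}
If $\sX=1$, then $s=1$ or $4\nmid L$, and the theorem follows. So assume that $\sX$ is cyclic of order $h\ge4$, the $2$-part of $L$, with generator $\chi^*$. All elements of $W_\square$ are then odd.

We compute $\Nm\chi^*$ along a chain of subgroups in which each step $W'\subset W''$ has index $2$. In one step the norm of $F$ is a multiple of $F\cdot(F\circ\gamma)$, for any $\gamma\in\Gamma_{W''}\setminus\Gamma_{W'}$. Hence
\begin{equation}\label{eq:transfer}
(\Nm\nu)(\gamma)=\nu(\gamma^2)\qquad(\gamma\in\Gamma_{W''}\setminus\Gamma_{W'}).
\end{equation}
These elements generate $\Gamma_{W''}$, so \eqref{eq:transfer} determines $\Nm\nu$.

On matrices of odd determinant $Q$, the formula $\xi(\gamma)=\chi(d/a)=\chi(d^2/Q)$ defines a character, and $\chi^*(\gamma^2)=\xi(\gamma)$. As long as only odd $Q$ occur, the successive norms of $\chi^*$ are therefore $\xi,\xi^2,\xi^4,\dots$.

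\subsection{Case where $W$ contains an even number}
Choose the chain so that its last step starts from the subgroup of odd elements. If $\gamma$ has even determinant $Q$, then $\gamma^2/Q\in\Gamma_0(N)$ has both diagonal entries congruent to $-1$ modulo $Q$. Thus $\chi^*$ and $\xi$ are trivial on $\gamma^2$, and $\Nm\chi^*=1$ by \eqref{eq:transfer}. So $\sD=0$, in agreement with $s=1$.

\subsection{Case where all elements of $W$ are odd}
If $r>1$, then $\Nm\chi^*=\xi^{r/2}$. The value $\chi(Q)$ is the square of an $h$th root of unity exactly when $Q\equiv\pm1\bmod8$. So there are two possibilities.
\begin{enumerate}
\item[(i)] All $Q\in W$ are $\pm1$ modulo $8$. Then $s=r$ and $\xi$ has order $h/2$. The element of order $2$ in $\langle\xi\rangle$ restricts to $\JS2{|d|}$ on $\Gamma_0(N)$.
\item[(ii)] Some $Q_0\in W$ is $\pm3$ modulo $8$. Then $s=r/2$ and $\xi$ has order $h$. The element of order $2$ in $\langle\xi\rangle$ is $w_Q\mapsto\JS2Q$.
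\end{enumerate}
In both cases, and also when $r=1$, the kernel of $\Nm$ on $\sX$ is $\sX[s]$. If $s=1$, then \eqref{eq:D2} gives $\sD=0$.

Let $s>1$. We claim that $\sA^\eta(W)$ does not contain the element of order $2$ in $\langle\xi\rangle$. The matrices in $\Gamma_W$ with $8\mid b$ and $8N\mid c$ form a subgroup $\Delta$, which maps onto $W$. By \eqref{eq:eta}, if $\theta\in\sE_0$ and $\Pi(\theta)$ is a square, then $\nu_\theta^3$ is trivial on $\Delta\cap\Gamma_0(N)$. In weight $0$, the class of $\Pi(\theta)$ modulo squares is unchanged by $W$. Finally, every element of $\sE_0^W$ has the form $\Nm\theta$, a product of $r$ conjugates of some $\theta\in\sE_0$.

In case (i), $r$ is even, so $\Pi(\Nm\theta)$ is a square. But $\JS2{|d|}$ is not trivial on $\Delta\cap\Gamma_0(N)$.

In case (ii), $r/2$ is even. So $\Nm\theta=\theta'\cdot(\theta')^{w_{Q_0}}$ with $\Pi(\theta')$ a square. For $\gamma\in\Delta$ of determinant $Q_0$ we get $\nu_{\Nm\theta}(\gamma)^3=\nu_{\theta'}(\gamma^2)^3=1$, whereas $\JS2{Q_0}=-1$. This proves the claim.

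It follows that $\sA^\eta(W)\cap\Nm\sX=1$, and \eqref{eq:D2} becomes
$$
\sD\simeq(\Nm\sX)[n]/\Nm(\sX[n])\simeq\sX[sn]/\sX[\lcm(s,n)].
$$
This is cyclic of order $\gcd(h,sn)/\gcd(h,\lcm(s,n))$. Since $s$ is a power of $2$, we may replace $h$ by $L$. Theorem \ref{thm:K} is proved; for its last sentence, note that the groups $W$ listed there have no linked primes, and have $s=1$ or $L$ odd. Taking $K=\Q$ and $n=2$ gives Theorem \ref{thm:Q}.\qed

\begin{Remark}\label{rem:112}
Let $N=112$ and $W=\{1,7\}$. The function $f_1$ of Lemma \ref{lem:power} with $h=4$ is a multiple of $\eta(\tau+1/4)/\eta(2\tau+1/2)$. So the nontrivial class in $H^1(G,\sU(W))$ comes from $\Gal(\Q(i)/\Q)$, and it sends complex conjugation to
$$
\frac{\eta(\tau+3/4)\eta(7\tau+3/4)}{\eta(\tau+1/4)\eta(7\tau+1/4)}.
$$
By the order formula in \cite[Section 2]{WY}, this unit has order $(112+4-28-16)/24=3$ at $1/4$. Its divisor on $X_W$ is therefore $3(1/4)-3(3/4)$. This gives the example in the introduction.
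\end{Remark}

\begin{Remark}\label{rem:225}
Let $X_W=X_0^+(225)$ and $K=\Q(\sqrt{-3},\sqrt5)$. Then $\sD=0$, but the linked primes $3$ and $5$ ramify. We show that $\sC_K(W)\ne\sC(W)(K)$.

In the variable $15\tau$, elements of $\sP$ come from functions on $(\Z/15\Z)^2$. For $p=3,5$, let $[t]_p$ be the set $uv\equiv t\bmod p$, and let $A_p$ be the set $u\not\equiv0$, $v\equiv0\bmod p$. Put $C_t=[t]_5+[-t]_5$. By Lemma \ref{lem:basis}, a basis of $\sP^H$ is given by the products of one of $1,A_5,C_1,C_2$ with one of $1,A_3,[1]_3,[-1]_3$. On this basis $w_N$ acts factor by factor, through
$$
[t]_p\mapsto[-t]_p,\qquad A_p\mapsto-A_p-\sum_{t\ne0}[t]_p.
$$
So the sum $\psi$ of the coefficients of $C_1A_3$ and $C_2A_3$ is $w_N$-invariant modulo $2$.

Let $F$ correspond to $[1]_5(A_3+[1]_3-1)$. Since dilation by $3$ interchanges $[1]_5$ and $[-1]_5$, the quotient $F/F^{w_N}$ corresponds to $C_1(A_3+[1]_3)$. It lies in $\sP^H$ and has $\psi=1$, so $F\notin\sP^W\sP^H$. Hence $\sigma\mapsto F^\sigma/F$ is a cocycle of $H$ in $\sP_0^W$ that is not a coboundary. Its values have order $0$ at $\infty$, so they lie in $\sU(W)$ by Lemma \ref{lem:fricke}(a).
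\end{Remark}

\section{The two groups $J_W(\Q)_\tor$ and $\sC_\Q(W)$}

Let $Y_W$ be the complement of the cusps in $X_W$, as a curve over $\Q$. Since $\infty$ is rational, $\sT(W)=\mathrm{Pic}(Y_W)_\tor$. We use \cite[Theorem 1.1]{N}, which says that $\sT(\{1\})=0$ for every $N$. Pulling back to $Y_0(N)$ and pushing forward then shows that $|W|$ kills $\sT(W)$.

Let $\sF$ be the group of functions $F=f\theta$, with $f\in\Q(X_0(N))^\times$ and $\theta\in\sE$, whose factor $\Phi_F(\gamma,\tau)=F(\gamma\tau)/F(\tau)$ has the following two properties for all $\gamma\in\Gamma_W$:
\begin{enumerate}
\item[(i)] $\Phi_F(\gamma,\tau)\doteq(c\tau+d)^k$, where $k$ is the weight of $\theta$;
\item[(ii)] $\Phi_F(\gamma,\tau)=1$ whenever $\gamma\tau=\tau$.
\end{enumerate}
Let $\sR$ be the group of these factors, and let $\sR_\eta$ be the subgroup coming from $\sE^W$.

\begin{Lemma}\label{lem:R}
We have $\sT(W)\simeq\sR/\sR_\eta$.
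\end{Lemma}

\begin{proof}
Condition (ii) says that the order of $F$ at each point is divisible by the order of its stabilizer. So the divisor of $f$ on $Y_0(N)$ is the pullback of a rational divisor $D_F$ on $Y_W$, whose class is killed by $|W|$.

Conversely, let $D$ represent a torsion class. Its pullback is the divisor of some $f$, because $\sT(\{1\})=0$. Modulo constants, $w\mapsto(f\circ w)/f$ is a cocycle with values in $\sP^G=\sE$. As $W$ permutes a basis of $\sE$, this cocycle has the form $\theta/\theta^w$. Then $f\theta\in\sF$ and $D_{f\theta}=D$.

Finally, $D_F$ is principal if and only if $F\in\Q(X_W)^\times\sE^W$, that is, if and only if $\Phi_F\in\sR_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plus}]
By Lemmas \ref{lem:norm}(a) and \ref{lem:R}, twice the weight defines a homomorphism $\sT(W)\to\Z/r\Z$. Take a nonconstant $g\in\Q(X_W)$. Stabilizers in $\Gamma_W$ have order dividing $12$, so $(q\,dg/dq)^{12}$ lies in $\sF$, with $\theta=\eta^{48}$. Its image $48$ has order $r/\gcd(r,16)$. This proves (a).

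Now let $W=\{1,N\}$ with $N>1$, and let $f\theta\in\sF$ have weight $k$. The quotient $\theta^{w_N}/\theta$ is a function on $X_0(N)$. By \eqref{eq:eta}, the number $\Pi(\theta^{w_N}/\theta)=N^{2k}/\Pi(\theta)^2$ is a square. Thus $k\in\Z$ unless $N$ is a square. In either case, every class in $\sR/\sR_\eta$ has a representative of weight $0$. As $\sT(W)$ is a $2$-group, the representative can be taken to be a character of $2$-power order.

Lemma \ref{lem:fricke} applies to this character. It shows that $\sT(W)=0$, except possibly when $N=2M$ with all prime factors of $M$ congruent to $1$ modulo $8$. In that case it gives $|\sT(W)|\le2$. For $M=1$ the curve has genus $0$.

For $M>1$, put
$$
\theta=\frac{\eta(\tau)^{12}}{\eta(2\tau)^{12}},\qquad
F(\tau)=\theta(\tau)+\theta\Bigl(\frac{-1}{N\tau}\Bigr)=\theta(\tau)+\frac{64}{\theta(M\tau)}.
$$
Then $F$ is invariant under $w=\SM0{-1}N0$. Like $\theta$, it has the character $(-1)^{b+c/2}$ on $\Gamma_0(N)$, which is trivial on the elliptic elements there. Every other elliptic element of $\Gamma_W$ has trace $0$, and so has the form $\SM ab{Nb}dw$. The character of $F$ at it is $(-1)^{b+Mb}=1$. Thus $F\in\sF$, and $\Phi_F(T,\tau)=-1$. The $\theta_m$ generate $\sE_0^W$ and all have $8\mid x$, so $\Phi_F\notin\sR_\eta$.
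\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $W=W(N)$ and $\delta=(c\tau+d)/\sqrt{\det\gamma}$. Extend $\epsilon$ to $\Gamma_W$ by reduction modulo $2$. Let $\sR'$ be the group of factors $\delta^{6n}\epsilon^{n'}\lambda$ that satisfy (ii), where $n\in\Z$, $n'\in\Z/2\Z$, and $\lambda$ is a character of $W$.

We first make (ii) explicit. Elliptic elements have order $2$, $3$ or $6$, and it suffices to consider those of order $2$. These are the matrices $\SM{Qa}b{Nc}{-Qa}$ with $Qa^2+1=-bcN/Q$. They exist exactly for $Q\in E$, and $\delta^6=-1$ at their fixed points. We can always choose $a$ even, which gives $\epsilon=-1$. The value $\epsilon=1$ means that $b$ and $c$ are even, which is possible exactly when $Q\equiv3\bmod4$. So (ii) amounts to the conditions in the theorem.

Next, $\sR'\subset\sR$. The form $(q\,dg/dq)^3$ has factor $\delta^6$. The form
$$
\sum_Q\epsilon(w_Q)\,\eta^{12}|_6w_Q=\sum_Q\pm Q^3\eta(Q\tau)^{12}
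$$
has factor $\delta^6\epsilon$. Each $\lambda$ is the factor of an element of $\Q(X_0(N))^\times$. So every element of $\sR'$ belongs to a form with rational coefficients. If $n+n'$ is even, this form transforms on $\Gamma_0(N)$ like $\eta^{12n}$. If $n+n'$ is odd, then $1\notin E$, so some $p\equiv3\bmod4$ divides $N$, and the form transforms like $\eta(\tau)^{12n-6}\eta(p\tau)^6$. In both cases it lies in $\sF$.

Conversely, let $F=f\theta\in\sF$ have weight $k$. As in the previous proof, $k\in\Z$. Then $\Phi_F/\delta^k$ is a character of finite order of the preimage of $\Gamma_W$ in $\SL_2(\mathbb R)$. The $\SL_2(\Z)$-invariance of $(\operatorname{Im}\tau)^{1/4}|\eta(\tau)|$ gives
$$
|\theta\circ w_p|=p^{(k-\operatorname{ord}_p\Pi)/2}\,|\delta|^k\,|\theta^{w_p}|\qquad(p\mid N).
$$
Since $(f\circ w_p)/f$ has rational leading coefficient, $\operatorname{ord}_p\Pi\equiv k\bmod2$. By \eqref{eq:odd}, we have $\Phi_F^3=\delta^{3k}\kappa^i\JS dN^k$ on $\Gamma_0(N)$ for some $i$. If $k$ is even, evaluation at $-1$ shows that $i$ is even, and hence $\Phi_F^3\in\sR'$. So the image of $\sR'$ in the $2$-group $\sT(W)$ has index at most $2$. The index is $1$ if no odd weight occurs.

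Suppose that $k$ is odd and that $p\ne p'$ are prime factors of $N$ congruent to $3$ modulo $4$. Choose $w_p$ and $w_{p'}$ diagonal modulo $4$. Their commutator lies in $\Gamma_0(N)\cap\Gamma(4)$. Its entry $d$ is $1$ modulo $N/pp'$, is $p'$ times a square modulo $p$, and is $p$ times a square modulo $p'$. So the character $\Phi_F^3/\delta^{3k}$ takes the value $\JS{p'}p\JS p{p'}=-1$ on a commutator. This is impossible, so odd weights do not occur in this case.

It remains to find $\sR'\cap\sR_\eta$. The group $\sE^W$ is generated by $\Theta=\prod_{m\mid N}\eta(m\tau)$, of weight $2^{t-1}$. Weights in $\sR'$ are divisible by $3$, so the intersection lies in $\langle\Phi_\Theta^3\rangle$. For any two prime factors $p\ne p'$ of $N$, formula \eqref{eq:odd} shows that $\prod_{m\mid pp'}\eta(m\tau)^3$ has a factor of the form $\delta^6\epsilon^{n'}\lambda$ on $\Gamma_{\langle p,p'\rangle}$. The quadratic character $\epsilon^{n'}\lambda$ extends to $\Gamma_W$, so one further norm removes it, as in \eqref{eq:transfer}. Since $t\ge3$, we obtain $\Phi_\Theta^3=\delta^{6\cdot2^{t-2}}$. Hence $\sR'/(\sR'\cap\sR_\eta)$ is the group of triples in the theorem.
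\end{proof}

\begin{thebibliography}{9}

\bibitem{DR}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{GYYY}
J.-W.~Guo, Y.~Yang, H.~Yoo and M.~Yu, \emph{The rational cuspidal subgroup of $J_0(p^2M)$ with $M$ squarefree}, arXiv:2109.00174.

\bibitem{KL}
D.~S.~Kubert and S.~Lang, \emph{Modular units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{N}
F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem{WY}
L.~Wang and Y.~Yang, \emph{Modular units and cuspidal divisor classes on $X_0(n^2M)$ with $n|24$ and $M$ squarefree}, arXiv:2007.06777.

\bibitem{YY}
H.~Yoo and M.~Yu, \emph{The rational cuspidal subgroup of $J_0(N)$}, arXiv:2504.12564.

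\end{thebibliography}

\end{document}
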